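\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\FF}{\mathbb F}
\newcommand{\w}{\mathbf w}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Tangles and grids in matroids over finite fields:\\ a singly exponential bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $\mathrm{GF}(q)$-representable matroid of branch-width at least $2^{(qn)^c}$ has the cycle matroid of the $n\times n$ grid as a minor, where $c$ is an absolute constant. Moreover, every tangle of this order orients the separations of order less than~$n$ by the majority vote of the elements of a grid minor.

This gives a singly exponential bound in the grid theorem of Geelen, Gerards and Whittle, for which no elementary bound appears to have been known. The main tool is a decomposition theorem for minimal linkages in matroids without a large grid minor.
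\end{abstract}

\section{Introduction}

A tangle locates a highly cohesive part of a graph, a matroid or a data set without saying what that part consists of. All it tells us, for each separation of low order, is on which side the part lies. Diestel, Erde and Wei\ss auer~\cite{DEW} showed how little one has to assume about these separations in order to prove the two basic theorems on tangles from~\cite{GMX}. In particular, tangles are the only obstructions to tree structure in settings far more general than graphs.

A theory of such generality cannot describe the obstruction itself. For graphs this is done by a third theorem, the \emph{grid theorem} of Robertson and Seymour~\cite{GMV}: behind every tangle of large order there is an $n\times n$ grid minor. Its use in applications depends on how large the order has to be. The original bound was enormous. Robertson, Seymour and Thomas~\cite{RST} reduced it to $2^{O(n^5)}$, and twenty years later Chekuri and Chuzhoy~\cite{CC} made it polynomial; see \cite{CT,Haj} for further improvements.

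Geelen, Gerards and Whittle~\cite{GGW07,GGW09} extended the grid theorem to the matroids representable over a fixed finite field, and their structure theory for these matroids starts from it. Their proof uses Ramsey-type arguments repeatedly. We know of no elementary bound for their theorem in the literature, even for binary matroids. Our aim is to prove a bound of the kind that Robertson, Seymour and Thomas obtained for graphs.

Write $G_n$ for the $n\times n$ grid and $M(G_n)$ for its cycle matroid. There is an absolute constant~$c$ such that the following two theorems hold for all $n\ge 2$ and all prime powers~$q$.

\begin{theorem}\label{grid}
Every $\mathrm{GF}(q)$-representable matroid of branch-width at least $2^{(qn)^c}$ has a minor isomorphic to $M(G_n)$.
\end{theorem}

\begin{theorem}\label{tangle}
Let $\tau$ be a tangle of order at least $2^{(qn)^c}$ in a $\mathrm{GF}(q)$-representable matroid~$M$. Then $M$ has a minor $N\cong M(G_{24n})$ such that $\tau$ orients every separation of order less than~$n$ towards the side that contains most of the elements of~$N$.
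\end{theorem}

\noindent
The terms used here are defined in Section~\ref{s:defs}, where we also state two theorems on linkages that may be of independent interest.

The plan of the proof is that of Diestel, Jensen, Gorbunov and Thomassen~\cite{DJGT} for graphs. We take many connected sets and join them in pairs, one pair after another. Either we succeed and obtain a complete minor, or our connections obstruct a linkage needed later and we obtain a grid. To carry this out in a matroid, and with only one exponential, we need three steps.

The first step is to understand a minimal linkage of order~$j$. We write it as a word whose letters are vectors and linear forms in a space of dimension~$j$. If there is no large grid minor, this word falls into few pieces of small dimension (Lemma~\ref{cells}). The error term is only linear in~$j$, and this is what allows us to use the result repeatedly.

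The second step is to deduce that typical circuits are cheap: contracting one reduces the order of a given linkage by a bounded amount. So each new connection costs us an additive term, and we can afford exponentially many.

The third step is to construct many long circuits, join them in pairs by cheap ones, and extract a complete minor. Unlike a path in a graph, an element that joins two of our circuits may also depend on all the others. We remove this dependence by random sampling rather than by Ramsey's theorem.

Our main external input is the density theorem of Nelson, Norin and Rivera Omana~\cite{NNR}. That linear density forces short circuits was shown by Davies, Hatzel, Knauer, McCarty and Ueckerdt~\cite{Girth}; Lemma~\ref{short} is a version of this. The linear order on a minimal linkage is standard~\cite{GGW07}. Shortening a piece with a small boundary by the pigeonhole principle is familiar from~\cite{GHW} and from protrusion replacement~\cite{Meta}. The repeated patterns in Lemma~\ref{repeat} resemble the constellations of~\cite{GKMW}.

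We have not been able to decide whether the bound can be made polynomial. Section~\ref{s:limits} describes an obstacle to this.

\section{Matroids and their tangles}\label{s:defs}

All our matroids are finite and representable over $\FF=\mathrm{GF}(q)$, and we think of their elements as vectors. For undefined terms see~\cite{Oxley}. If $A_1,\dots,A_h$ are sets and $U\sub[h]$, we write $A_U:=\bigcup_{u\in U}A_u$.

Let $M$ be a matroid on~$E$. A \emph{separation} is a bipartition $\{A,E\sm A\}$, and its \emph{order} is $\lambda(A):=r(A)+r(E\sm A)-r(E)$. The function $\lambda$ is submodular and invariant under duality. If $e\notin A$, then each of $\lambda_M(A)$ and $\lambda_M(A+e)$ exceeds each of $\lambda_{M/e}(A)$ and $\lambda_{M\sm e}(A)$ by 0 or~1. For disjoint $S,T\sub E$ put
\[
\kappa(S,T):=\min\{\lambda(A): S\sub A\sub E\sm T\}.
\]

A \emph{tangle of order} $k\ge2$ declares one side of each separation of order less than~$k$ to be \emph{small}, so that all singletons are small and no three small sets cover~$E$. It orients the separation towards its other side. By tangle-tree duality, $M$ has such a tangle if and only if the branch-width of~$\lambda$ is at least~$k$; see~\cite[Section~5.1]{DEW}. We call this number the branch-width of~$M$. (Some authors add~1.)

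A set $X\sub E$ is \emph{well-linked} if $\lambda(A)\ge\min\{|X\cap A|,|X\sm A|\}$ for all $A\sub E$. Then so are its subsets. Disjoint sets $S,T\sub X$ of equal size are independent and satisfy $\kappa(S,T)=|S|$.

Given a basis~$B$, we can represent $M$ by $[\,I\,|\,\mathsf A\,]$, where the rows of $\mathsf A$ are indexed by~$B$ and its columns by $B^*:=E\sm B$. Removing a row of~$\mathsf A$ is contraction, removing a column is deletion, and transposition is duality. We have
\begin{equation}\label{lambda}
\lambda(A)=\operatorname{rk}\mathsf A[B\cap A,B^*\sm A]+\operatorname{rk}\mathsf A[B\sm A,B^*\cap A].
\end{equation}
The non-zero entries of $\mathsf A$ are the edges of the bipartite \emph{fundamental graph}, whose components are those of~$M$.

Disjoint sets are \emph{mutually skew} if the sum of their spans is direct. Note that at most $r(Z)$ of them can then fail to be skew to a given set~$Z$. The \emph{nullity} of $A$ is $|A|-r(A)$. If $O$ is a circuit, then $O\sm Z$ is a union of circuits of~$M/Z$. The \emph{series classes} of a matroid without coloops are the parallel classes of its dual. Every circuit is a union of series classes, and the series classes of $M/Z$ are what remains of those of~$M$.

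We shall use the following known results.
\begin{enumerate}[(A)]\itemsep=0pt
\item \emph{Tutte's linking theorem}~\cite{Tutte65,GGW07}. For disjoint $S,T\sub E$ there is a set $L\sub E\sm(S\cup T)$, independent in both $M/S$ and $M/T$, such that the spans of $S$ and $T$ in $M/L$ meet in dimension $\kappa(S,T)$.
\item A connected matroid has a connected minor on each non-empty set of its elements~\cite{Tutte66}. If it has at least $\sigma^2\ge2$ elements, it has a circuit or a cocircuit with at least $\sigma$ elements~\cite{LO}.
\item Every graph of average degree at least $c_0y^2$ contains a subdivision of~$K_y$, where $c_0$ is an absolute constant~\cite{BT,KS}.
\item A simple $\FF$-representable matroid of rank $r$ with no $M(K_s)$ minor has at most $2^{(qs)^{c_1}}r$ elements, where $c_1$ is an absolute constant~\cite{NNR}.
\item For every tangle of order $k$ there is a set $X$ of size~$k$, a basis of its tangle matroid, such that $|A\cap X|\le\lambda(A)$ for every small set~$A$~\cite{GGRW}. Clearly $X$ is well-linked.
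\end{enumerate}

From now on, $\M$ is the class of $\FF$-representable matroids that have neither $M(G_n)$ nor its dual as a minor. It is closed under minors and duality, and it does not contain $M(K_s)$ for $s:=n^2$. A number depending only on $q$ and $n$ is \emph{polynomial} if it is at most $(qn)^{O(1)}$, and \emph{moderate} if it is at most $2^{(qn)^{O(1)}}$. All implied constants are absolute. A polynomial power of a moderate number is moderate. Since $\M$ grows with~$n$, we may assume that $n$ exceeds an absolute constant, so that the moderate numbers we meet are all less than~$2^{2^{qn}}$.

By~(D) there is a moderate integer $D$ such that every $M\in\M$ has at most $D\,r(M)$ flats of rank~1. Dually, if $M$ has nullity $h$ and no coloops, it has at most $Dh$ series classes.

We shall derive both our main theorems from the following.

\begin{theorem}\label{linked}
There is a moderate $K$ such that no matroid in $\M$ has a well-linked set of size~$K$.
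\end{theorem}

Its proof rests on two theorems about linkages. Both hold for a suitable moderate integer~$\Lambda$, which does not depend on $j$ or~$h$.

\begin{theorem}\label{bridge}
Let $M\in\M$, let $S,T$ be disjoint sets with $|S|=|T|=\kappa(S,T)=j\ge1$, and let $N$ be a minor of $M$ on $S\cup T$. Then $M$ has a minor $M'$ with at most $\Lambda j$ elements such that $N$ is a minor of $M'$ and $\kappa_{M'}(S,T)=j$.
\end{theorem}

\begin{theorem}\label{cost}
Let $M\in\M$, and let $R,S,T$ be disjoint sets with $\kappa(S,T)\ge j\ge1$. Suppose that $(M/(S\cup T))|R$ has nullity $h$ and no coloops. Then its series classes can be given non-negative weights, of sum at most $\Lambda(j+h)$, so that
\[
\kappa_{M/U}(S,T)\ge j-\omega(U)
\]
for every union $U$ of series classes, where $\omega(U)$ is their total weight.
\end{theorem}

\section{Three tools}\label{s:tools}

If every column of a matrix has exactly two non-zero entries, its \emph{graph} has the rows as vertices and the columns as edges.

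\begin{lemma}\label{frame}
There is a polynomial $t\ge 2n$ such that no matroid in $\M$ is the column matroid of such a matrix whose graph has a $K_t$ minor.
\end{lemma}

\begin{proof}
If we contract a column and delete the other columns with the same support, we obtain a matrix of the same kind, in whose graph that edge has been contracted. So we may assume that the graph is~$K_t$. Split the rows into two halves, keep only the columns between the halves, and scale these to have entry~1 in the first half. At least a fraction $1/q$ of them have the same entry in the second half. Scale the rows of that half to make this entry~$-1$. These columns now represent the cycle matroid of a graph of average degree $\Omega(t/q)$. For a suitable $t=O(qs^2)$ this graph has a $K_s$ minor, by~(C).
\end{proof}

\begin{lemma}\label{short}
There is a moderate integer $b\ge2$ such that the following hold for all $M\in\M$ and $0<h\le2^{2^{qn}}$.
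\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $M$ has nullity at least~$h$, it has a circuit with at most $b|E|/h$ elements.
\item Let $M$ have nullity $h$ and no coloops, and let at most $h/4$ series classes be forbidden. Then $M$ has at least $h/4b$ disjoint circuits that each consist of at most $b$ series classes, none of them forbidden.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $h$ is an integer and equal to the nullity, so that $\mathsf A$ has $h$ columns. Keep each row independently with probability $p:=h/(8D|E|)$. With probability at least $1/2$ we keep at most $h/4D$ rows. By the choice of~$D$, some non-trivial combination of at most two columns then vanishes on the rows kept. Up to scalars there are at most $qh^2$ such combinations. If all circuits have size at least~$g$, each of them has at least $g-2$ non-zero entries. Hence $1/2\le qh^2e^{-p(g-2)}$, which gives $g\le b'|E|/h$ for a moderate~$b'$.

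(ii) Put $b:=2Db'$. Contract all but one element of each series class; this leaves at most $Dh$ elements and does not change the nullity. While we have found fewer than $h/4b$ circuits, at most $h/2$ elements are used or forbidden. Delete these, and apply~(i) to find another circuit.
\end{proof}

Our third tool takes the place of a sunflower lemma.

\begin{lemma}\label{sample}
Let $A_1,\dots,A_h$ be disjoint sets in a matroid~$M$, such that the rank of each drops by at most $a$ when all the others are contracted. Let $m,y$ be positive integers with $my\le h$. Then there is a $k\le m(y-1)$ with the following property. If $U_0,U_1\sub[h]$ are random disjoint sets of sizes $k$ and~$m$, the expected number of $u\in U_1$ for which $A_u$ is not skew to $A_{U_1-u}$ in $M/A_{U_0}$ is at most~$ma/y$.
\end{lemma}

\begin{proof}
Let $f(k)$ be the expected rank of a random $A_u$ after $k$ random other sets have been contracted. Then $f$ is non-increasing and $f(0)-f(h-1)\le a$. So some $k\in\{0,m,\dots,m(y-1)\}$ satisfies $f(k)-f(k+m-1)\le a/y$. This difference bounds the probability that a random $u\in U_1$ is as described.
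\end{proof}

\noindent
Note that the sets $A_u$ for the remaining $u\in U_1$ are mutually skew in $M/A_{U_0}$.

\section{Linkages as words}\label{s:words}

In this section we prove Theorems \ref{bridge} and~\ref{cost}.

Let $W$ be a vector space of dimension $j\ge1$, let $S$ be a basis of~$W^*$, and let $T$ be a basis of~$W$. A \emph{word} $\w$ is a finite sequence of \emph{letters}. Each letter is either a \emph{point}, labelled with an element of~$W$, or a \emph{form}, labelled with an element of~$W^*$. We place $S$ before all the letters and $T$ after them. Let $M(\w)$ be the matroid whose matrix $\mathsf A$ has $S$ and the forms as rows, has the points and $T$ as columns, and has entries
\[
\mathsf A[\varphi,p]=\begin{cases}\varphi(p)&\text{if $\varphi$ comes before $p$,}\\0&\text{otherwise.}\end{cases}
\]
We identify $\FF^S$ with~$W$. The subsequences of $\w$ are its \emph{subwords}; their matroids are minors of~$M(\w)$. The dual of $M(\w)$ is the matroid of the reversed word, with the roles of points and forms exchanged. By~\eqref{lambda}, every $M(\w)$ satisfies $\kappa(S,T)=j$.

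\begin{lemma}\label{word}
Let $|S|=|T|=\kappa_M(S,T)=j$. Suppose that for every other element of~$M$, either its contraction or its deletion reduces $\kappa(S,T)$. Then $M=M(\w)$ for a word whose points are the elements of the first kind and whose forms are those of the second.
\end{lemma}

\begin{proof}
Take $L$ as in~(A). Its elements can be contracted, and the other elements outside $S\cup T$ can be deleted, without reducing~$\kappa$. So $L$ consists precisely of the elements of the second kind. The sets $S\cup L$ and $T\cup L$ are independent and have the same span. An element outside this span could be contracted together with~$L$, so both sets are bases. Let $\mathsf A$ be the matrix for the basis $S\cup L$. Then $\mathsf A[S,T]$ is non-singular.

By submodularity, the sets $A$ with $S\sub A\sub E\sm T$ and $\lambda(A)=j$ form a lattice, which contains $S$ and $E\sm T$. By assumption, for each $e\notin S\cup T$ it contains two sets $A\not\ni e$ and $A+e$. Let $A_1\subset A_2$ be consecutive in a maximal chain, and let $e\in A_2\sm A_1$. Then $A_1\cup(A\cap A_2)$ and $A_1\cup((A+e)\cap A_2)$ lie between them and differ only in~$e$, so $A_2=A_1+e$. The chain thus orders the elements outside $S\cup T$.

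For each $A$ in the chain, the first term in~\eqref{lambda} is at least $\operatorname{rk}\mathsf A[S,T]=j$. So it equals~$j$, and the second term is zero. Hence every row in $L$ vanishes on the columns before it, and agrees on the columns after it with a linear combination of the rows in~$S$. Label the row with this combination, and label each column with its restriction to~$S$.
\end{proof}

For the rest of this section, all words satisfy $M(\w)\in\M$. The \emph{type} of a letter is its label up to non-zero scalars. A form $\varphi$ and a point~$p$, or their types, are \emph{adjacent} if $\varphi(p)\ne0$, whichever comes first. The \emph{dimension} of a set of letters or types is the dimension of the span of its points plus that of the span of its forms.

Given a set $Q$ of letters, call two letters of the same type equivalent if no letter of $Q$ that is adjacent to them lies between them. The equivalence classes are the \emph{$Q$-classes}.

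\begin{lemma}\label{classes}
There are at most $4D(j+|Q|)$ $Q$-classes. A set of letters of dimension $d$ has at most $Dd$ non-zero types.
\end{lemma}

\begin{proof}
Contract the forms not in~$Q$. This leaves rank at most $j+|Q|$, and inequivalent non-zero points are not parallel. So there are at most $D(j+|Q|)+1$ classes of points. For the second assertion, contract all the forms. In both cases the bound for forms follows by duality.
\end{proof}

Put $\rho:=4n^2t$ and $\ell:=t^2\rho^2$. Call a set of types \emph{rich} if it is connected under adjacency, has dimension at least~$\rho$, and has at most $\rho^2$ elements. Every connected set of types of dimension at least $\rho$ has a rich subset. Indeed, an induced path on $\rho+1$ types is rich. If there is no such path, choose a set of $\rho$ types of dimension~$\rho$, and join them to one of them by shortest paths.

\begin{lemma}\label{repeat}
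If $\Gamma$ is rich, then $\w$ does not have $\ell$ disjoint intervals that each contain all the types in~$\Gamma$.
\end{lemma}

\begin{proof}
Suppose it does. Then every sequence of at most $\ell$ types from $\Gamma$ occurs as a subword. Let $L_0,L_1,\dots$ be the distance classes in $\Gamma$ from some fixed type.

Suppose first that $L_{2n-1}\ne\emptyset$. Then there is an induced path $\varphi_1p_1\varphi_2\dots p_{n-1}\varphi_n$. Scale it so that $\varphi_i(p_i)=1$ and $\varphi_{i+1}(p_i)=-1$. Take the subword consisting of $n$ copies of $\varphi_1\dots\varphi_np_1\dots p_{n-1}$, contract $S$ and delete~$T$. Write $(i,a)$ for the row of the $a$th copy of~$\varphi_i$. In $[\,I\,|\,\mathsf A\,]$ subtract row $(i,a+1)$ from row $(i,a)$, for $a=1,\dots,n-1$ in turn. The $a$th copy of $p_i$ becomes $e_{i,a}-e_{i+1,a}$, and for $a\ge2$ the $a$th copy of $\varphi_i$ becomes $e_{i,a}-e_{i,a-1}$. These vectors represent $M(G_n)$, a contradiction.

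So there are fewer than $2n$ classes. Let $d_i$ be the dimension that $L_i$ adds to $L_0\cup\dots\cup L_{i-1}$. As $d_0\le1$ and $\sum d_i\ge4n^2t$, there is an $i$ with $d_{i+1}\ge d_i+t$. By duality we may assume that $L_{i+1}$ consists of points. Let $P$ and $\Phi$ be the sets of points and forms in $L_0\cup\dots\cup L_i$. Choose $Y\sub L_{i+1}$ of size $d_{i+1}$ that is independent modulo~$P$.

Take a largest non-singular submatrix of $(\varphi(p))_{\varphi\in\Phi,\,p\in P\cup Y}$. Let it have rows $\Phi_0$ and columns $P_0\cup Y_0$, where $P_0\sub P$ and $Y_0\sub Y$. The forms in $\Phi\sm L_i$ vanish on~$Y$, so $|Y_0|\le d_i$. Hence we can choose distinct $x_1,\dots,x_t\in Y\sm Y_0$. For each pair $a<a'$ choose an induced path from $x_a$ to $x_{a'}$ with its interior in $P\cup\Phi$.

Our subword starts with $P\cup Y_0$. Then, for each pair in turn, it has four groups of letters: the forms~$\Phi_0$, the points $P_0\cup Y_0$, the forms of the path, and the points of the path. Its length is at most~$\ell$.

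Consider one pair. Some combination $v$ of the points of its path, with all coefficients non-zero, is annihilated by the forms of the path. By the maximality of our submatrix there is a combination $u$ of $P_0\cup Y_0$ such that all of $\Phi$ annihilates $v-u$. Form the corresponding combination of columns, with $v$ taken from the fourth group and $u$ from the second. It vanishes in the row of every form of the subword. So it is just the vector $v-u\in W$.

Now contract, for each pair, all the points in its second and fourth group except~$x_{a'}$. These points are independent modulo~$W$, since their entries in the rows of the forms make up a block triangular matrix with non-singular diagonal blocks. So $W$ is unaffected, and the remaining point of each pair becomes a non-zero multiple of $v-u$. Finally contract the initial points $P\cup Y_0$. The vectors $x_1,\dots,x_t$ stay independent, and the remaining point of the pair $a,a'$ is now a combination of $x_a$ and $x_{a'}$ with non-zero coefficients. This contradicts Lemma~\ref{frame}.
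\end{proof}

The \emph{range} of a set of letters is the interval from its first to its last letter. A~\emph{cell} is a set $A$ of letters of dimension less than $\rho$ such that every letter in its range that is adjacent to a letter of $A$ belongs to~$A$. Single letters are cells. In the two submatrices in~\eqref{lambda}, the rows and columns of a cell $A$ depend linearly on their labels, so $\lambda(A)<\rho$.

The following lemma is the central result of this section.

\begin{lemma}\label{cells}
If $1/\varepsilon\ge1$ is moderate, there is a moderate $k=k(\varepsilon)$ such that every word $\w$ can be partitioned into at most $\varepsilon|\w|+kj$ cells.
\end{lemma}

\begin{proof}
Let $\delta:=\varepsilon/(CD^2\rho)$ for a large absolute constant~$C$. Put
\[
\Delta:=D^4/\delta^3,\qquad k:=\big\lceil \ell\rho^2D^2(\Delta+1)^{2\rho^2}/\delta^2\big\rceil,\qquad \nu:=|\w|+kj.
\]
A \emph{run} is a set of letters of one type that are consecutive among the letters of this type. Two runs \emph{overlap} if their types are adjacent and their ranges meet. We shall discard $O(\delta\nu)$ letters in two stages, and then group the others into cells.

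In the first stage we find $O(D^2\nu/k)$ disjoint runs that cover all but $O(\delta\nu)$ letters and each overlap at most $\Delta$ others. Put every form into a set $Q_1$ independently with probability~$1/k$. For a given point, the expected number of adjacent forms in the range of its $Q_1$-class is at most~$2k$. Discard the classes of points for which this number exceeds $k/\delta$. By Markov's inequality we can fix $Q_1$ so that $|Q_1|\le3|\w|/k$ and at most $6\delta|\w|$ points are discarded. Cut the other classes of points into as few runs of size at most $k$ as possible. By Lemma~\ref{classes} this gives $O(D\nu/k)$ runs.

Let $Q_2$ consist of the first and last letters of these runs. Cut the $Q_2$-classes of forms into runs of size at most $k$ in the same way; this gives $O(D^2\nu/k)$ runs. By the choice of~$Q_2$, a run of forms that overlaps a run of points lies entirely in its range. Discard the runs of forms with fewer than $\delta k/D^2$ letters, at a loss of $O(\delta\nu)$ letters. Each run of points now overlaps at most $D^2/\delta^2\le\Delta$ runs. Hence only $O(\delta\nu/k)$ runs of forms overlap more than $\Delta$ runs. Discarding these completes the first stage.

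For the second stage, cut the remaining runs into $O(\delta\nu)$ shorter runs of size at most $\lceil1/\delta\rceil$, which we call \emph{pieces}. A piece is \emph{active} at the positions in its range. A \emph{witness} is a set of pieces that are active at a common position and whose types form a rich set. Take a maximal family of disjoint witnesses.

The runs that contain the pieces of a witness form a connected set of at most $\rho^2$ vertices in the overlap graph. There are $O(D^2\nu/k)\cdot(\Delta+1)^{2\rho^2}$ such sets. Suppose that $2\ell+1$ witnesses in our family give the same set, and let $z_1<\dots<z_{2\ell+1}$ be positions at which they are active. Pieces of the same run have disjoint ranges, so for even $i$ the $i$th witness lies strictly between $z_{i-1}$ and~$z_{i+1}$. This contradicts Lemma~\ref{repeat}. By the choice of~$k$, the witnesses in our family therefore contain only $O(\delta\nu)$ letters. Discard these too.

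Let $Q$ be the set of all discarded letters. Cut the remaining pieces further so that each lies in a $Q$-class. By Lemma~\ref{classes} there are now $O(D\delta\nu)$ pieces, and no piece has an adjacent discarded letter in its range.

At each position, consider the graph on the active pieces in which pieces of adjacent types are joined. Its components have dimension less than~$\rho$, by the maximality of our family of witnesses. So each component has at most $D\rho$ pieces, by Lemma~\ref{classes}. A \emph{period} is a component together with a maximal interval of positions at which it is a component. The start of a piece creates at most one period, and its end creates at most~$D\rho$. So there are $O(D^2\rho\delta\nu)$ periods.

Given a period, let $A$ be the set of those letters of its pieces that lie in its interval. We claim that $A$, if non-empty, is a cell. Let $x$ be a letter in this interval that is adjacent to a letter of~$A$. Then $x$ lies in the range of an adjacent piece of the component. So $x$ was not discarded. Its own piece is active at~$x$, and hence belongs to the component. Thus $x\in A$, as claimed.

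These cells and the single letters of $Q$ partition~$\w$. Their number is $O(D^2\rho\delta\nu)$, which is at most $\varepsilon\nu$ if $C$ is large enough.
\end{proof}

Let $Z$ be a set of points of~$\w$. The \emph{trace} of $(\w,Z)$ is the matroid on $S\cup Z\cup T$ obtained from $M(\w)$ by deleting all forms and contracting all points outside~$Z$.

\begin{lemma}\label{shorten}
There is a moderate $\Lambda_0$ such that every $(\w,Z)$ has the same trace as $(\w',Z)$ for some subword $\w'\supseteq Z$ of length at most $\Lambda_0(j+|Z|)$.
\end{lemma}

\begin{proof}
The linear dependencies among $S$, $T$ and the points can be described as follows. Start with any $v\in W$, a combination of~$T$, and read $\w$ from right to left. At a point~$p$, add any multiple of $p$ to~$v$. At a form~$\varphi$, require that $\varphi(v)=0$. The final value of $v$ determines the coefficients of~$S$. The dependencies of the trace are obtained by forgetting the multiples chosen at the points outside~$Z$. So each letter outside $Z$ acts as a linear relation on~$W$, and interchanging consecutive non-adjacent letters does not alter the trace.

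Choose $\w'$ as short as possible, and let $A$ be a cell of $\w'$ that avoids~$Z$. By such interchanges we can make its letters consecutive. Let $F$ and $G$ be the spans of its points and of its forms. Any product of its relations can be written as
\[
\{(v,v+f):(\bar v,f)\in U\},
\]
where $\bar v\in G^*$ is evaluation at~$v$ and $U$ is a subspace of $G^*\oplus F$. There are at most $\mu:=q^{\rho^2}$ such subspaces. If $|A|\ge\mu$, two initial segments of $A$ have the same product, and we can omit the letters by which they differ. Hence $|A|<\mu$.

Apply Lemma~\ref{cells} to $\w'$ with $\varepsilon=1/2\mu$. Split the cells at the letters of~$Z$, so that each of these becomes a cell of its own. This adds at most $2|Z|$ cells. Thus $|\w'|\le\mu(\varepsilon|\w'|+kj+2|Z|)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bridge}]
Let $M'$ be a minimal minor of $M$ that has $N$ as a minor and satisfies $\kappa(S,T)=j$. Write $N=M'/P\sm\Phi$. By minimality, contracting an element of $P$ or deleting an element of $\Phi$ reduces $\kappa(S,T)$. By Lemma~\ref{word} we have $M'=M(\w)$ for a word with points $P$ and forms~$\Phi$, so $N$ is the trace of $(\w,\emptyset)$. Lemma~\ref{shorten} and minimality give $|\w|\le\Lambda_0j$.
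\end{proof}

\begin{proof}[Proof of Theorem~\ref{cost}]
Apply the following operations as long as we can while keeping $\kappa(S,T)\ge j$: contract an element of $R\cup S\cup T$; delete an element outside this set; delete an element of $S$ or $T$ that is spanned by the rest of that set. Let $M',R',S',T'$ be the result. Then $N:=(M'/(S'\cup T'))|R'$ is obtained from $(M/(S\cup T))|R$ by contracting $R\sm R'$.

We have $\kappa_{M'}(S',T')=j$, since otherwise we could contract an element of~$S'$. The third operation never changes~$\kappa$, so $S'$ is independent. If $|S'|>j$, take $L$ as in~(A). Some element of $S'$ is not spanned by $T'$ in $M'/L$, and we could contract it. So $|S'|=j$, and likewise $|T'|=j$. By Lemma~\ref{word} we have $M'=M(\w)$ for a word whose points are the elements of~$R'$.

For each series class $P$ of $(M/(S\cup T))|R$, choose $Z_P\sub P\cap R'$ whose labels form a basis for the span of the labels of $P\cap R'$. Give $P$ weight~$|Z_P|$. Let $U$ be a union of series classes. If we contract $U\cap R'$ and all the forms in~$M'$, then $S'$ and $T'$ both span the remaining space, whose dimension is at least $j-\omega(U)$. Since this matroid is a minor of $M/U$, we obtain $\kappa_{M/U}(S,T)\ge j-\omega(U)$.

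It remains to bound the size of $Z:=\bigcup Z_P$. The non-empty sets $Z_P$ are the series classes of $N_Z:=N/(R'\sm Z)$, which is the trace of $(\w,Z)$ with $S'\cup T'$ contracted. By Lemma~\ref{shorten}, $N_Z$ is also a minor of $M(\w')$ for a subword $\w'\supseteq Z$ of length at most $\Lambda_0(j+|Z|)$. Partition $\w'$ as in Lemma~\ref{cells}, with $\varepsilon:=1/(2D\rho^2\Lambda_0)$.

Let $A$ be one of the cells. Each $Z_P$ that meets $A$ but is not contained in it is a parallel class of $N_Z^*$ spanned by both $Z\cap A$ and $Z\sm A$. Together these classes have rank at most $\lambda(A)<\rho$, so there are at most $D\rho$ of them. Moreover, $A$~contains fewer than $\rho$ elements of each~$Z_P$, and there are at most $Dh$ sets $Z_P$ in all. Hence
\[
|Z|\le\rho\big(Dh+D\rho\,(\varepsilon\Lambda_0(j+|Z|)+kj)\big)=\tfrac12(j+|Z|)+D\rho h+D\rho^2kj.
\]
So $|Z|\le\Lambda(j+h)$ for a moderate~$\Lambda$.
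\end{proof}

\section{Hubs and links}\label{s:hubs}

Let $H_1,\dots,H_m$ be mutually skew circuits of a matroid~$M$. We call them \emph{hubs}, and write $H$ for their union. For $U\sub[m]$ and a set $Y$ spanned by~$H$, let $r_U(Y)$ be the rank of $Y$ in $M/(H\sm H_U)$. We abbreviate $r_{\{u\}}$ to~$r_u$. Note that $r_U\le\sum_{u\in U}r_u$.

A \emph{link} between $H_u$ and $H_v$ is a set $Y_{uv}$ of $2s$ elements spanned by $H$ such that $r_u(Y_{uv})=r_v(Y_{uv})=2s$. Nothing is assumed about its rank on the other hubs.

To prove Theorem~\ref{linked} we first show that a large well-linked set yields many hubs with links between all pairs. We then show that $\M$ contains no such matroid.

\subsection{Finding the hubs}

\begin{lemma}\label{double}
Let $X$ be a well-linked set of moderate size in $M\in\M$. Suppose that $M$ has a minor $N$ on a subset of $X$ with $2h$ components, each of size~$\sigma$. Then $M$ has a minor on a subset of $X$ with at least $\lfloor h/(\sigma b\Lambda)^{c_2}\rfloor$ components, each of size~$2\sigma$, where $c_2$ is an absolute constant.
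\end{lemma}

\begin{proof}
Call the components of $N$ \emph{parts}. Let $S$ be the union of $h$ of them, and $T$ the union of the others. Then $\kappa(S,T)=\sigma h$, so by Theorem~\ref{bridge} we may assume that $|E(M)|\le\Lambda\sigma h$. Write $N=(M/C)|(S\cup T)$ with $C$ independent, and let $B$ be a basis of~$N$. By~(A) there is a set $L$ such that $L\cup S$ and $L\cup T$ are independent and $L\cup S\cup T$ has nullity~$\sigma h$.

We choose disjoint sets $A_1,A_2,\dots$ greedily, each containing every part that it meets. Let $J$ be the union of those chosen so far, and assume that $|J|\le h/8\sigma$. Call an element $e\in E(N)\sm B$ \emph{good} if $M$ has a circuit $O_e\sub(C\cup S\cup T)\sm J$ of size at most $8b\Lambda\sigma^2$ that meets the part of $e$ precisely in the fundamental circuit of $e$ in $N$ with respect to~$B$.

Let $Q\sub E(N)\sm B$ consist of at least $h/4\sigma$ elements from distinct parts. Then $(C\cup B\cup Q)\sm J$ has nullity at least $h/8\sigma$. By Lemma~\ref{short}(i) it contains a circuit of size at most $8b\Lambda\sigma^2$. This circuit contains some $e\in Q$, as $C\cup B$ is independent. It meets the part of $e$ in a union of circuits of $N$ inside $B+e$, so $e$ is good. It follows that fewer than $h/4$ parts contain an element outside $B$ that is not good.

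Delete these parts and $J$ from $L\cup S\cup T$. What remains has nullity at least $\sigma h/2$, so it contains a circuit $O$ of size at most $2b\Lambda$. Our next set $A_u$ consists of~$O$, the circuits $O_e$ for all $e\notin B$ in the parts met by~$O$, and all the parts that any of these circuits meet. Its size is at most $a=(\sigma b\Lambda)^{O(1)}$. The process yields $g\ge h/(8\sigma a)$ sets.

Apply Lemma~\ref{sample} to these sets, with $y:=10a$ and $m:=\lfloor g/(1000a^2)\rfloor$; we may assume that $m\ge1$. The set $Z:=A_{U_0}$ has at most $g/100$ elements. Call $u\notin U_0$ \emph{damaged} if
\begin{itemize}\itemsep=0pt
\item the union of the parts in $A_u$ is not skew to $Z\sm C$ in $M/C$, or
\item the circuit $O$ chosen for $A_u$ contains a circuit of $M/Z$ that misses $S$ or~$T$.
\end{itemize}
The first happens for at most $|Z|$ indices, as the parts are mutually skew in $M/C$. The second happens for at most $2|Z|$ indices, as $(L\cup S)\sm Z$ and $(L\cup T)\sm Z$ have nullity at most $|Z|$ in $M/Z$. So we can fix $U_0$ and $U_1$ such that at least $m/2$ undamaged indices $u\in U_1$ have their sets $A_u$ mutually skew in $M/Z$.

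Consider such a~$u$. Its circuit $O$ contains a circuit of $M/Z$, and this meets two parts $P\sub S$ and $P'\sub T$. For $e\in P\sm B$, the set $O_e$ contains a circuit of $M/Z$ through~$e$. As $u$ is undamaged, this circuit meets $P$ in a union of circuits of~$N$, and hence contains the whole fundamental circuit of~$e$. Since $N|P$ is connected, it follows that $P$ lies in a single component of $(M/Z)|A_u$. The same holds for~$P'$, and the two components coincide. By~(B), $(M/Z)|A_u$ has a connected minor on $P\cup P'$. The direct sum of these minors is as required.
\end{proof}

Given hubs in $M$ and distinct $u,v\in[m]$, let $\kappa_{uv}$ denote the value of $\kappa(H_u,H_v)$ in $M/H_{[m]\sm\{u,v\}}$.

\begin{lemma}\label{hubs}
For all moderate $m$ and $j$ there is a moderate $K$ with the following property. If some $M\in\M$ has a well-linked set of size~$K$, then some matroid in $\M$ has $m$ hubs with $\kappa_{uv}\ge j$ for all $u\ne v$.
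\end{lemma}

\begin{proof}
Put $\sigma:=j+128b^2m^4\Lambda$ and $h:=16b^2m^2\sigma$. Let $X$ be the well-linked set. Any $\lfloor K/2\rfloor$ of its elements are independent, and so form a minor with that many components of size~1. Apply Lemma~\ref{double} $\lceil2\log_2\sigma\rceil$ times. This is a polynomial number of steps, each losing a moderate factor. So for a suitable moderate $K$ we obtain a minor on a subset of $X$ with $2h$ components, each of size at least~$\sigma^2$. By~(B), and after replacing $M$ with $M^*$ if necessary, $M$~has a minor $N$ on a subset of $X$ that is a direct sum of $h$ circuits of size~$\sigma$.

Write $N=(M/C)|E(N)$ with $C$ independent. Let $R$ be obtained from $C\cup E(N)$ by removing its coloops. Then $M|R$ has nullity~$h$. Each of its circuits meets $E(N)$ in a non-empty union of circuits of~$N$, so each circuit of $N$ lies in a series class of~$M|R$. By Lemma~\ref{short}(ii), $M|R$ has at least $h/4b$ disjoint circuits~$A_u$, each consisting of at most $b$ series classes. Fix a circuit $S_u\sub A_u$ of $N$ for each~$u$.

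In any contraction of $M|R$ the nullity of $A_u$ is at most~$b$. So we can apply Lemma~\ref{sample} with $a=b$ and $y=4bm$. With probability at least $3/4$, the $m$ sets $A_u$ with $u\in U_1$ are mutually skew in $M/A_{U_0}$.

For all distinct $u,v$ we have $\kappa(S_u,S_v)=\sigma$. Apply Theorem~\ref{cost} to $S_u$, $S_v$ and $R\sm(S_u\cup S_v)$, to obtain weights $\omega_{uv}$ of sum at most $2\Lambda h$. The other circuits $A_{u'}$ are unions of series classes, and their average weight is at most $16b\Lambda$. Hence
\[
\sum_{\{u,v\}\sub U_1}\omega_{uv}\big(A_{(U_0\cup U_1)\sm\{u,v\}}\big)
\]
has expectation at most $m^2\cdot my\cdot16b\Lambda=(\sigma-j)/2$. We can thus fix $U_0$ and $U_1$ so that this sum is at most $\sigma-j$ and the skewness holds.

For $u\in U_1$, the set $A_u$ is a union of circuits of $M/A_{U_0}$. One of them, $H_u$ say, contains~$S_u$, because $S_u$ lies in a series class. These circuits are hubs of $M/A_{U_0}$. Since $\kappa(S_u,S_v)\ge j$ holds even after we contract all of $A_{(U_0\cup U_1)\sm\{u,v\}}$, we have $\kappa_{uv}\ge j$.
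\end{proof}

\subsection{Joining the hubs}

\begin{lemma}\label{links}
Let $m$ be moderate, and put $h:=24sbm^4\Lambda$. If $M\in\M$ has $m$ hubs with $\kappa_{uv}\ge2h$ for all $u\ne v$, then in some contraction of $M$ they are hubs with a link between every two.
\end{lemma}

\begin{proof}
We treat the pairs one by one. For each pair we contract a set that is independent in $M/H$. This does not affect the restriction of $M$ to the closure of~$H$, and so preserves the hubs and the earlier links. It will reduce $\min\{\kappa_{u'v'},2h\}$ by at most $h/m^2$ for each later pair. So all the pairs not yet treated will always satisfy $\kappa_{u'v'}\ge h$.

Let $M$ be the current matroid and $u,v$ the current pair. Apply~(A) to $H_u$ and $H_v$ with all the other hubs contracted. We obtain a set $L$ that is independent in both $M/(H\sm H_u)$ and $M/(H\sm H_v)$, and has nullity at least $h$ in $M/H$. Choose $R\sub L$ such that $(M/H)|R$ has nullity $h$ and no coloops.

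For each later pair apply Theorem~\ref{cost}, with the other hubs contracted, to $H_{u'}$, $H_{v'}$, $R$ and $j=\min\{\kappa_{u'v'},2h\}$. Each application assigns weights to the series classes of the same matroid $(M/H)|R$. Add them up; the total is at most $3m^2\Lambda h$. Forbid the classes whose combined weight exceeds $12m^2\Lambda$. There are at most $h/4$ of these. By Lemma~\ref{short}(ii) we find $2s$ disjoint circuits whose union $U$ has weight at most $2s\cdot b\cdot12m^2\Lambda=h/m^2$.

Contract a basis of $(M/H)|U$. This harms the later pairs no more than contracting all of $U$ would. At least $2s$ elements of $U$ remain, and they are spanned by~$H$. By the choice of~$L$, any $2s$ of them form a link between $H_u$ and~$H_v$.
\end{proof}

\subsection{From links to complete minors}

We begin with the case that the elements joining two sets do not depend on any of the other sets.

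\begin{lemma}\label{clean}
There is a polynomial $k_0$ such that no $M\in\M$ contains the following: mutually skew sets $K_1,\dots,K_{k_0}$, each with at most $s$ components, and for all $u<v$ an element $x_{uv}$ that is spanned by $K_u\cup K_v$ but by neither $K_u$ nor~$K_v$.
\end{lemma}

\begin{proof}
Suppose that $M$ does. Restrict $M$ to these elements, and consider its fundamental graph $G$ for a basis contained in $\bigcup K_u$. There are no edges between different sets~$K_u$. The column $x_{uv}$ has neighbours in both $K_u$ and~$K_v$, and no others. Choose one component $K_u'$ of each $K_u$ at random, and let $\Pi$ be the graph on $[k_0]$ in which $uv$ is an edge if $x_{uv}$ has neighbours in both $K_u'$ and~$K_v'$. For some choice, $\Pi$ has average degree at least $(k_0-1)/s^2$.

Fix a cubic graph $\Gamma$ with a $K_t$ minor and $\gamma\le t^2$ vertices. By~(C), a polynomial $k_0$ ensures that $\Pi$ contains a subdivision of $K_{8\gamma}$. Group its branch vertices into $2\gamma$ sets, each consisting of a \emph{centre} and three \emph{tips}.

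Given a centre~$u$, let $x_1,x_2,x_3$ be the columns that correspond to the first edges on the paths to its tips. Take the subgraph of $G$ induced by $K_u'$ and these columns, and attach a new leaf $y_i$ to each~$x_i$. The resulting graph is connected and bipartite. It contains an induced subdivision of $K_{1,3}$ with leaves $y_1,y_2,y_3$; compare~\cite{DP}. Indeed, take an induced $y_1$--$y_2$ path~$P$, and a shortest path from $y_3$ to a vertex $z$ with a neighbour on~$P$. If $z$ has only one such neighbour we are done. Otherwise omit the part of $P$ strictly between the first and the last neighbour of~$z$, which are not adjacent.

For at least $\gamma$ centres, the vertex of degree~3 in this tree lies on the same side of~$G$. By duality we may assume that it is a row. Identify $\gamma$ such centres with the vertices of~$\Gamma$, and join their tips in pairs as $\Gamma$ prescribes. This gives a subdivision of $\Gamma$ in $\Pi$ in which no two centres are adjacent. For each of its vertices $v$ of degree~2, choose a shortest path through $K_v'$ between the two columns that correspond to the edges at~$v$.

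These paths and the trees at the centres, without their added leaves, form an induced subdivision of $\Gamma$ in~$G$. All its branch vertices are rows. So every column of the corresponding submatrix has exactly two non-zero entries, and the graph of this submatrix is a subdivision of~$\Gamma$. This contradicts Lemma~\ref{frame}.
\end{proof}

Next we show that a given set depends only weakly on most hubs.

\begin{lemma}\label{most}
Let $M\in\M$ have hubs $H_1,\dots,H_m$, and let $Y$ be a set of elements outside $H$ that is spanned by~$H$. Then $r_u(Y)\ge s$ holds for fewer than $s^2q^{s|Y|}$ indices~$u$.
\end{lemma}

\begin{proof}
We may assume that $E=H\cup Y$, and scale the elements of each hub so that their sum is zero. Represent $M^*$ by the matrix whose rows are these $m$ dependencies, together with one dependency expressing each element of $Y$ by~$H$. An element $f\in H_u$ then has a column $(v_f,e_u)\in\FF^Y\oplus\FF^m$.

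A combination of $Y$ vanishes in $M/(H\sm H_u)$ if and only if its coefficient vector has the same scalar product with all the $v_f$ for $f\in H_u$. So $r_u(Y)$ is the affine dimension of $\{v_f:f\in H_u\}$.

If the lemma fails, some $s$ affinely independent vectors $v_1,\dots,v_s$ all occur in each of $s^2$ hubs. Assign one of these hubs to each pair $a<a'$. In it, contract the element with vector $v_a$ and keep that with vector~$v_{a'}$. The elements kept become the vectors $v_{a'}-v_a$, which represent $M(K_s)$. So $M^*\notin\M$, a contradiction.
\end{proof}

\begin{lemma}\label{nolinks}
There is a moderate $m$ such that no $M\in\M$ has $m$ hubs with a link between every two.
\end{lemma}

\begin{proof}
With $k_0$ as in Lemma~\ref{clean}, put
\[
y:=2sk_0,\qquad k:=k_0y,\qquad z:=4sk^3,\qquad m:=k+2z+4ks^2q^{2s^2(z+k^2)}.
\]
Suppose we have $m$ hubs with links~$Y_{uv}$. Choose at random a set $U$ of $k$ indices and $z$ pairs of indices, all these sets being disjoint. Let $Z$ be the union of the links of the $z$ pairs. We claim that the following both hold with positive probability.
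\begin{enumerate}[(a)]\itemsep=0pt
\item For each $u\in U$, the union of $Z$ and all the links between indices in $U-u$ has $r_u<s$.
\item For all distinct $u,v\in U$, the link $Y_{uv}$ is spanned by $Z$ once all the hubs not indexed by $U\sm\{u,v\}$ are contracted.
\end{enumerate}

The union in~(a) has at most $2s(z+k^2)$ elements. Given all the other choices, $u$~is uniformly distributed over more than $m-k-2z$ indices. By Lemma~\ref{most}, (a)~therefore fails with probability at most~$1/4$.

For~(b), fix two positions in the random set~$U$, occupied by $u$ and $v$ say. Condition on $U':=U\sm\{u,v\}$ and on the unordered set of $z+1$ pairs formed by $\{u,v\}$ and our $z$ random pairs. Then $\{u,v\}$ is equally likely to be any of these pairs. If (a) is to hold, the union of their $z+1$ links must have $r_{U'}<sk$. In that case fewer than $sk$ of these links fail to be spanned by the others in $M/(H\sm H_{U'})$. So the probability that (a) holds and (b) fails is at most $k^2\cdot sk/z=1/4$. This proves our claim.

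Fix such a choice, and let $M':=M/((H\sm H_U)\cup Z)$. In $M'$, the rank of each $H_u$ with $u\in U$ drops by at most $r_u(Z)<s$ when the other hubs are contracted. Apply Lemma~\ref{sample} with $a=s$, with $k_0$ in place of~$m$, and with our~$y$. It yields disjoint sets $U_0,U_1\sub U$ with $|U_1|=k_0$ such that the $H_u$ with $u\in U_1$ are mutually skew in $M'':=M'/H_{U_0}$. Each $M''|H_u$ has no coloops and has nullity at most $1+r_u(Z)\le s$. So it has at most $s$ components.

Let $u,v\in U_1$ be distinct. Since $Y_{uv}$ is independent in $M/(H\sm H_u)$, fewer than $s$ of its elements are spanned by $Z$ in that matroid. The same holds for~$v$. So some $x_{uv}\in Y_{uv}$ is spanned by $Z$ in neither case. In $M''$ this element is spanned by neither $H_u$ nor~$H_v$. By~(b) it is spanned by their union. This contradicts Lemma~\ref{clean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linked}]
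Take $m$ from Lemma~\ref{nolinks} and $h$ from Lemma~\ref{links}. Let $K$ be provided by Lemma~\ref{hubs} for $m$ and $j=2h$. By these three lemmas, no matroid in $\M$ has a well-linked set of size~$K$.
\end{proof}

\section{The grid theorem for tangles}\label{s:tangles}

It remains to show that the grid can be found where the given tangle points. We first note that a grid minor orients the separations of low order.

\begin{lemma}\label{majority}
If $m>4\theta$, then every separation of $M(G_m)$ of order less than $\theta$ has a side with at most $64\theta^2$ elements.
\end{lemma}

\begin{proof}
Call a 4-cycle of $G_m$ \emph{mixed} if it meets both sides. At least a quarter of the mixed cycles can be chosen pairwise vertex-disjoint. They are then mutually skew, and each contributes 1 to the order of the separation. So fewer than $4\theta$ cycles are mixed.

The 4-cycles form $m-1$ rows and $m-1$ columns. Each row or column without a mixed cycle lies on one side. There is at least one such row and one such column, so this side is always the same. The edges on the other side thus lie in the at most $16\theta^2$ cycles whose row and column both contain a mixed cycle.
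\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangle}]
Put $\theta:=2n$ and $m:=24n$. Let $K$ be given by Theorem~\ref{linked} with $m+1$ in place of~$n$, and choose $c$ so that $K\le2^{(qn)^c}$ always holds. Let $X$ be provided for $\tau$ by~(E). Let $M'$ be a minimal minor of $M$ whose ground set $E'$ contains $X$ and in which $X$ is well-linked. Then $M'$ has $M(G_{m+1})$ or its dual as a minor. In either case it has a minor $N\cong M(G_m)$, since $G_m$ is a subgraph of the plane dual of~$G_{m+1}$.

Call a subset of $E'$ \emph{light} if it contains at most $64\theta^2$ elements of~$N$. By Lemma~\ref{majority}, every separation of $M'$ of order less than $\theta$ has a light side. Three light sets and a singleton cannot cover~$E'$, as $|E(N)|=2m(m-1)\ge276\theta^2$.

We claim that there is no light set $B\supseteq X$ with $\lambda_{M'}(B)<\theta$. Suppose there is, choose $B$ maximal, and pick $e\in E'\sm B$. As $X$ is not well-linked in $M'/e$, there is a partition $\{U,V\}$ of $E'-e$ whose order in $M'/e$ is less than $\mu:=\min\{|X\cap U|,|X\cap V|\}$. In $M'$ we then have $\lambda(U+e)\le\mu$, while $\lambda((U+e)\cap B)\ge\mu$ since $X$ is well-linked. By submodularity,
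\[
\lambda(B\cup U+e)\le\lambda(B)<\theta.
\]
By the maximality of $B$ this set is not light, so its complement $V\sm B$ is light. Similarly $U\sm B$ is light. But $B$, $U\sm B$, $V\sm B$ and $\{e\}$ cover~$E'$, a contradiction.

Now let $A$ be a small set of $\tau$ with $\lambda_M(A)<n$. Then $|A\cap X|<n$, so $B:=(E'\sm A)\cup X$ has $\lambda_{M'}(B)<\theta$. By our claim $B$ is not light, so its complement is. Hence $A$ contains at most $64\theta^2+n$ elements of~$N$, which is less than half of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grid}]
By tangle-tree duality, a matroid of branch-width at least $2^{(qn)^c}$ has a tangle of that order. Apply Theorem~\ref{tangle}.
\end{proof}

\section{Special cases and applications}

\subsection{Excluding a planar graph}

Every planar graph $G$ with $n$ edges and no isolated vertex is a minor of a grid of side $O(n)$~\cite{RST}. So by Theorem~\ref{grid}, the $\mathrm{GF}(q)$-representable matroids with no $M(G)$ minor have branch-width at most $2^{(qn)^{O(1)}}$.

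In the language of~\cite{DEW}, this makes the first alternative of tangle-tree duality concrete for these matroids. Let $k$ be at least this bound, and let $S_k$ be the system of separations of order less than~$k$. Then either there is an $S_k$-tree that decomposes the matroid into single elements, or the matroid has $M(G)$ as a minor.

\subsection{Pivot-minors of bipartite graphs}

The rank-width of a bipartite graph is the branch-width of the binary matroid of which it is a fundamental graph. The fundamental graphs of the minors of this matroid are its pivot-minors~\cite{Oum}. The bipartite circle graphs are precisely the fundamental graphs of planar graphs~\cite{dF}. So the case $q=2$ of Theorem~\ref{grid} yields the following.

\begin{theorem}
There is a constant $c'$ such that, for all $n\ge2$, every bipartite graph of rank-width at least $2^{n^{c'}}$ contains every bipartite circle graph on $n$ vertices as a pivot-minor.\qed
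\end{theorem}

\subsection{How good is the bound?}\label{s:limits}

Some dependence on $q$ is necessary. The uniform matroid $U_{\lfloor q/2\rfloor,q}$ is representable over $\mathrm{GF}(q)$, has branch-width about~$q/3$, and has no $M(G_3)$ minor.

For fixed~$q$, our results leave open whether a polynomial in $n$ suffices. Such a bound would have a consequence that has nothing to do with grids. Suppose that every square submatrix of a binary $K\times K$ matrix $\mathsf A$ has corank less than~$a$. Then every set of $K$ columns of $[\,I\,|\,\mathsf A\,]$ has rank greater than $K-a$. So the matroid of this matrix has branch-width at least $2K/3-2a$, and it has no minor with $a$ loops and $a$ coloops. But $M(G_n)$ has such a minor for some $n=O(\sqrt a)$.

A polynomial grid theorem for binary matroids would therefore imply that every large binary $K\times K$ matrix has a square submatrix of corank at least~$K^\varepsilon$, for some fixed $\varepsilon>0$. The pigeonhole principle gives corank $\Omega(\log K)$, and we know of no proof of a polynomial bound.

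\end{document}
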